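# Linear Function Computation With Caches at the Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** The memory–rate tradeoff of cache-aided linear computation is studied. Each of $N$ sources holds one file and a cache of $M$ files, and a receiver later requests an arbitrary linear combination of the files. Cai, Zhang, Guo, and Yeung posed this problem and solved its binary case for very small and very large caches. For fixed $0<M<1$, their upper and lower bounds differ by a factor of order $N$. We construct linear codes of total rate $k$ at $M=1/k-1/N$ over every finite field. A converse for arbitrary codes shows that these codes, with memory sharing, are optimal within a factor of four for all parameters, and within one file when the number of sources or the field size grows. A finer converse shows that the optimal rate is $1/M+O(M^{1/4})$ whenever $N\ge M^{-3}$. For linear codes and $M=1/k$, the optimal rate tends to exactly $k$. If the cache is at the receiver instead, the whole tradeoff is determined in the limit of large fields.

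## I. Introduction

A receiver that wants a weighted sum of $N$ separately stored files needs only one file's worth of information. Nevertheless, if the files are independent and all weights are nonzero, it must download all $N$ files. The cost can be reduced by letting the sources exchange and store data in advance. The difficulty is that the weights are not known at that time, so the same stored data must serve every request.

Cai, Zhang, Guo, and Yeung [1] formulated this problem and asked for the optimal tradeoff between the cache size $M$ per source and the worst-case total rate $R^*$. Over the binary field, they determined it for $M\le 1/(2N-1)$ and for $M\ge 1-1/N$. As $N$ grows, the interval left open fills $(0,1)$. For fixed $M$ in this interval, their scheme has rate about $(1-M)N/2$, whereas their lower bound is at most $(1+M)^2/(4M)$. These bounds do not decide whether the rate must grow with the number of sources.

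We show that it need not. The optimal rate is close to $1/M$ over every field, even if nonlinear codes are allowed.

### A. Contribution

- We achieve the points $(M,R)=(1/k-1/N,\,k)$, $k=1,\dots,N$, with explicit linear codes over any finite field.
- We prove a converse for arbitrary codes. It is within a factor of four of the achievable rate for all parameters. Its additive gap is at most $1+o(1)$ as the field size grows, or as $N$ grows with $M>0$ fixed.
- We remove this gap of one file for small $M$ and many sources, obtaining $R^*=1/M+O(M^{1/4})$.
- We prove that linear codes need rate at least $(N-1)/(NM+3)$. This is asymptotically exact at every $M=1/k$.
- For a cache at the receiver, we determine the large-field tradeoff for every $N$ and every cache size.

With caches at the sources, these characterizations are approximate or asymptotic. We do not determine the exact curve for finite $N$.

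### B. Related Work

In coded caching [2] and cache-aided linear function retrieval [3], one server holds all files and can form the requested combination itself. Shutty and Wootters [4] evaluate linear functions of Reed–Solomon-coded data with low bandwidth. In the present problem, each source must keep its own file, the redundancy is free to be designed, and the field may be binary.

Our tools are closest to those for regenerating codes [5]. The multilinear identity behind our construction also underlies the determinant codes of Elyasi and Mohajer [6], [7]. Duursma, Li, and Wang [8] developed the exterior-algebra view of such codes. For exact repair with parameters $(n,n-1,n-1)$, Prakash and Krishnan [9] proved that layered codes [10] are optimal among linear codes. Tian [11] recently removed the linearity assumption by conditional copying, a technique that goes back to Zhang and Yeung [12]. Lemma 4 below is a version of Tian's converse in which nodes need only be partly repaired. We prove it in full because our finer converse uses the intermediate steps.

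The large-field converse uses the finite-field Kakeya bound of Dvir, Kopparty, Saraf, and Sudan [13], in an entropic form essentially due to Green and Ruzsa [14]. The linear converse uses the Harder–Narasimhan filtration of a family of subspaces, which is the analogue of the principal partition of a submodular function [15].

## II. Problem Formulation

Let $[a:b]=\{a,\dots,b\}$, and let $e_i$ be the $i$th unit vector. Entropies are in base $q$. For an ordered tuple $W=(W_0,\dots,W_n)$, write $W_{<i}=(W_0,\dots,W_{i-1})$. Its total correlation is
$$\mathrm{TC}(W)=\sum_i H(W_i)-H(W).$$

### A. Network Model

There are $N\ge2$ sources. Source $i$ holds a file $F_i$, and the files are independent and uniform on $\mathbb F_q^L$. A request is a vector $\alpha\in\mathbb F_q^N$, and the desired function is $\alpha F=\sum_i\alpha_iF_i$.

**Definition 1 (Code [1]).** A code with cache size $M$ consists of the following.

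- (Placement) Source $i$ stores $W_i=(F_i,Z_i)$, where $Z_i$ is a function of all the files that takes at most $q^{ML}$ values.
- (Encoding) For each request $\alpha$, source $i$ sends a function $X_i^\alpha$ of $W_i$.
- (Decoding) The receiver recovers $\alpha F$ from $(X_1^\alpha,\dots,X_N^\alpha)$ with zero error.

The code is linear if all placement and encoding maps are $\mathbb F_q$-linear.

### B. Optimal Rate

**Definition 2 (Optimal Rate).** The rate of a code is
$$R=\max_\alpha\frac1L\sum_{i=1}^N\log_q|\operatorname{range}X_i^\alpha|.$$
Let $R^*=R^*(q,N,M)$ be the infimum of the rate over all $L$ and all codes. Let $R^*_{\mathsf{lin}}$ be the infimum over linear codes.

Clearly $R^*\ge1$, and rate one is achievable at $M=1-1/N$. We therefore assume $0\le M\le 1-1/N$ and put $\mu=M+1/N$.

## III. Preliminaries

### A. Known Bounds

Let $\kappa_{m,n}$ be the largest possible average rank of the $m\times n$ column submatrices of an $m\times N$ matrix over $\mathbb F_q$. The converse of [1] is
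$$R^*\ge\max_{1\le m,n\le N}\frac{N}{mn}\bigl(\kappa_{m,n}-(N-n)M\bigr).\tag{1}$$
Since $\kappa_{m,n}\le\min\{m,n\}$, the right side is at most $\max_{x}\{(1+M)x-Mx^2\}=(1+M)^2/(4M)$.

For $q=2$, odd $N\ge3$, and $M\ge 1/(2N-1)$, the parity-aided placement of [1] achieves
$$1+\frac{(N-1)^2(N-1-NM)}{2N^2-4N+1}.\tag{2}$$
Its rate for even $N$ has the same leading term. We use these results only for comparison.

### B. Exterior Powers

Let $I$ be a set of $n\ge1$ indices. Let $\Lambda^r$ be the $r$th exterior power of $\mathbb F_q^I$. It has dimension $\binom nr$, and it is zero for $r\notin[0:n]$. For $\alpha\in\mathbb F_q^I$, the contraction $\iota_\alpha:\Lambda^r\to\Lambda^{r-1}$ is the linear map given by
$$\iota_\alpha(e_{i_1}\wedge\dots\wedge e_{i_r})=\sum_{s=1}^r(-1)^{s-1}\alpha_{i_s}\,e_{i_1}\wedge\dots\wedge\widehat{e_{i_s}}\wedge\dots\wedge e_{i_r},$$
where the hat marks an omitted factor.

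**Lemma 1 (Contraction Identity).** Let $f_i\in\Lambda^r$ for $i\in I$, and let $z=\sum_{i\in I}e_i\wedge f_i$. For every $\alpha$,
$$\sum_{i\in I}\alpha_if_i=\iota_\alpha z+\sum_{i\in I}e_i\wedge\iota_\alpha f_i.\tag{3}$$
The rank of $\iota_\alpha$ on $\Lambda^r$ is at most $\frac rn\binom nr$.

*Proof.* Summing $\iota_\alpha(e_i\wedge f_i)=\alpha_if_i-e_i\wedge\iota_\alpha f_i$ over $i$ gives (3). For $\alpha\ne0$, regard $\alpha$ as a linear form and choose a basis with all but one vector in $\ker\alpha$. In this basis, the image of $\iota_\alpha$ is seen to be $\Lambda^{r-1}(\ker\alpha)$. Its dimension is $\binom{n-1}{r-1}=\frac rn\binom nr$. ∎

### C. Entropy Along a Line

**Theorem 1 (Dvir–Kopparty–Saraf–Sudan [13]).** If $K\subseteq\mathbb F_q^d$ contains a line in every direction, then $|K|\ge(q/2)^d$.

We need the following averaged version of [14, Theorem 1.3]. The Appendix derives it from Theorem 1.

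**Lemma 2 (Entropic Kakeya Inequality).** For jointly distributed $A,B\in\mathbb F_q^L$ and any finite-valued $Y$,
$$\frac1q\sum_{\lambda\in\mathbb F_q}H(A+\lambda B\mid Y)\ge H(B\mid Y)-L\log_q2 .$$

## IV. Main Results

### A. Main Idea

In (3), the parity $z$ does not depend on the request, and each $f_i$ enters only through a map of low rank. We let each source store such a parity for one slice of the other files.

**Example 1 (Three Sources).** Suppose that the three sources hold the slices $(a_1,a_2)$, $(b_1,b_2)$, and $(c_1,c_2)$. The third source caches $z=a_2-b_1$. On request $\alpha$, the sources send
$$\alpha_1a_1+\alpha_2a_2,\qquad \alpha_1b_1+\alpha_2b_2,\qquad(\alpha_3c_1-\alpha_2z,\ \alpha_3c_2+\alpha_1z).$$
Adding the first two messages to the respective coordinates of the third gives $\alpha_1a+\alpha_2b+\alpha_3c$. Rotating the roles over three slices achieves $(M,R)=(1/6,2)$.

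For the converse, we treat $\alpha F$ as the content of one more storage node. Since $F_l=(\alpha+e_l)F-\alpha F$, the messages for the request $\alpha+e_l$ then repair file $l$. This differs from a regenerating code in two ways. Source $l$ takes part in its own repair, and the caches are never repaired. We handle the first difference by averaging over requests or by Lemma 2. The second costs one file in the basic converse, and Theorems 4 and 5 address this loss.

### B. Achievable Rate

Define
$$R_{\mathsf{ext}}=\max_{k\in[1:N-1]}\{2k+1-k(k+1)\mu\}.$$
This is the piecewise linear function of $M$ through the points $(1/k-1/N,\,k)$, $k\in[1:N]$. The maximum is attained when $k\le1/\mu\le k+1$, and then $R_{\mathsf{ext}}-1/\mu=\mu(1/\mu-k)(k+1-1/\mu)$. Hence
$$\frac{N}{NM+1}\le R_{\mathsf{ext}}\le\frac{N}{NM+1}+\frac\mu4 .\tag{4}$$

**Theorem 2 (Achievability).** For every $q$, $N$, and $M$, we have $R^*\le R^*_{\mathsf{lin}}\le R_{\mathsf{ext}}$.

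The construction is given in Section V.

### C. Arbitrary Codes

**Theorem 3 (General Converse).** For every $q$, $N$, and $M$,
$$R^*\ge\max\left\{\frac{N(1-M)}{NM+3},\ \frac{N(1-M-2\log_q2)}{NM+1}\right\}.$$

**Corollary 1 (Approximate Tradeoff).** For every $q$, $N$, and $M$, we have $R_{\mathsf{ext}}\le4R^*$ and
$$0\le R_{\mathsf{ext}}-R^*\le1+2R_{\mathsf{ext}}\min\left\{\frac{R_{\mathsf{ext}}}N,\ \log_q2\right\}.$$

**Theorem 4 (Vanishing Gap).** There is an absolute constant $c$ such that, for every $q$, every $M>0$, and every $N\ge M^{-3}$,
$$\left|R^*-\frac1M\right|\le cM^{1/4}.$$

These three statements are proved in Sections VII-A and VII-B.

### D. Linear Codes

**Theorem 5 (Linear Converse).** For every $q$, $N$, and $M$,
$$R^*_{\mathsf{lin}}\ge\frac{N-1}{NM+3}.$$
In particular, $\lim_{N\to\infty}R^*_{\mathsf{lin}}(q,N,1/k)=k$ for every integer $k\ge2$.

Section VII-C contains the proof.

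**Example 2 (Binary Files).** Let $q=2$, $N=1001$, and $M=0.1$. The lower bound (1) is at most $3.03$, and the rate (2) exceeds $450$. Theorems 2 and 3 give $8.73\le R^*\le9.92$. Theorem 5 gives $R^*_{\mathsf{lin}}\ge9.69$.

**Remark 1 (Very Small Caches).** For $M\le1/(N(N-1))$, Theorem 2 meets the case $m=n=1$ of (1). Thus $R^*=N-N(N-1)M$ there, over every field. For $q=2$ and $N\ge3$, this line remains achievable up to $M=1/(2N-1)$ [1]. So $R_{\mathsf{ext}}$ is not exactly optimal for all parameters.

## V. Codes From Exterior Powers

We prove Theorem 2. Fix $k\in[1:N]$, and let $\ell=\binom{N-1}{k-1}$ and $L=N\ell$. Split each file $F_i$ into slices $f_{i,1},\dots,f_{i,N}$ of length $\ell$. Regard the $j$th slice of every file as an element of $\Lambda^{k-1}(\mathbb F_q^{I_j})$, where $I_j=[1:N]\setminus\{j\}$.

- (Placement) Source $j$ caches $Z_j=\sum_{i\ne j}e_i\wedge f_{i,j}$. This takes $\binom{N-1}{k}=\ell(N-k)/k$ symbols, so $M=1/k-1/N$.
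- (Encoding) For slice $j$, let $\iota$ be contraction with the restriction of $\alpha$ to $I_j$. Source $j$ sends $\alpha_jf_{j,j}+\iota Z_j$. Each source $i\ne j$ sends $\iota f_{i,j}$.
- (Decoding) By (3), the $j$th slice of $\alpha F$ equals
$$(\alpha_jf_{j,j}+\iota Z_j)+\sum_{i\ne j}e_i\wedge\iota f_{i,j}.$$

For slice $j$, source $j$ sends $\ell$ symbols. By Lemma 1, each of the other $N-1$ sources sends at most $\ell(k-1)/(N-1)$ symbols. Each slice therefore costs at most $k\ell$ symbols, and the rate is at most $k$. Using the codes for $k$ and $k+1$ on separate parts of the files approaches every point of the segment between them. ∎

## VI. Entropy Inequalities for Partial Repair

In this section, $W=(W_0,\dots,W_n)$ is any tuple of finite-valued random variables. A *suffix* is a set of the form $[a:n]$.

**Lemma 3 (Conditional Copies).** There are finite-valued random variables $V_0,V_1,\dots$, with $V_0$ constant, that have the following properties for all integers $t,\tau\ge0$.

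(a) If $X$ is a function of $W_i$, then
$$H(X\mid V_t)-H(X\mid V_{t+1})\ge I(X;W_{<i}\mid V_t).$$

(b) If $Y_i$ is a function of $W_i$ for each $i$, then
$$\sum_iI(W_i;W_{<i}\mid Y_i,V_t)\le\mathrm{TC}(W)-\mathrm{TC}(Y).$$

(c) For every suffix $S$,
$$\sum_{l\in S}H(W_l\mid W_{<l},V_t)\ge\sum_{l\in S}H(W_l)-(t+1)\mathrm{TC}(W).$$

(d) Let $G$ be a function of $W_l$, let $X_i$ be a function of $W_i$ for each $i>l$, and put $\varepsilon=H(G\mid W_{<l},X_{>l})$. Then
$$\sum_{i>l}H(X_i\mid V_\tau)+\sum_{t=0}^{\tau-1}H(G\mid W_{<l},V_t)\le\sum_{i>l}H(X_i)+\tau\varepsilon .$$

*Proof.* Given $(W,V_t)$, draw $U_0,\dots,U_n$ independently, with $U_i$ following the conditional law of $W_{<i}$ given $(W_i,V_t)$. Set $V_{t+1}=(V_t,U)$. The triple $(W_i,V_t,U_i)$ has the same law as $(W_i,V_t,W_{<i})$. Hence
$$I(X;U\mid V_t)\ge I(X;U_i\mid V_t)=I(X;W_{<i}\mid V_t),$$
which is (a).

For (b), conditional independence gives $H(U\mid W,V_t)=\sum_iH(U_i\mid W_i,V_t)$. Also $H(U\mid Y,V_t)\le\sum_iH(U_i\mid Y_i,V_t)$. Therefore
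$$I(W;U\mid Y,V_t)\le\sum_iI(W_i;U_i\mid Y_i,V_t)\le\sum_iI(W_i;U\mid Y_i,V_t).\tag{5}$$
It follows that
$$\Delta_t=\sum_iH(W_i\mid Y_i,V_t)-H(W\mid Y,V_t)$$
is nonincreasing in $t$, starting from $\Delta_0=\mathrm{TC}(W)-\mathrm{TC}(Y)$. The left side of (b) is at most $\Delta_t$, because $\sum_iH(W_i\mid W_{<i},Y_i,V_t)\ge H(W\mid Y,V_t)$.

For (c), apply (5) and (b) with constant $Y$ to get
$$I(W;U\mid V_t)\le\sum_iI(W_i;W_{<i}\mid V_t)\le\mathrm{TC}(W).$$
Thus $I(W;V_t)\le t\,\mathrm{TC}(W)$. The left side of (c) equals $H(W_S\mid W_{S^c},V_t)$, which is at least $H(W_S\mid W_{S^c})-I(W;V_t)$. Finally, $H(W_S\mid W_{S^c})\ge\sum_{l\in S}H(W_l)-\mathrm{TC}(W)$.

For (d), use (a) and the chain rule:
$$\begin{aligned}
\sum_{i>l}\bigl[H(X_i\mid V_t)-H(X_i\mid V_{t+1})\bigr]
&\ge\sum_{i>l}I(X_i;G\mid W_{<l},X_{l+1},\dots,X_{i-1},V_t)\\
&=I(X_{>l};G\mid W_{<l},V_t)\\
&\ge H(G\mid W_{<l},V_t)-\varepsilon .
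\end{aligned}$$
The first line holds because $G$, $W_{<l}$, and $X_{l+1},\dots,X_{i-1}$ are all functions of $W_{<i}$. Now sum over $t<\tau$. ∎

**Lemma 4 (Partial Repair).** For $l<i$, let $X_i^l$ be a function of $W_i$. Put $f_l=I(W_l;W_{<l},X^l_{>l})$. For every integer $k\ge0$,
$$\sum_{l<i}H(X_i^l)\ge k\sum_{l=0}^nf_l-\binom{k+1}2\mathrm{TC}(W).$$

*Proof.* Apply Lemma 3(d) with $G=W_l$ and $\tau=k$, so that $\varepsilon=H(W_l)-f_l$. Sum over $l$ and apply Lemma 3(c) with $S=[0:n]$. ∎

## VII. Lower Bounds on the Rate

### A. Proof of Theorem 3 and Corollary 1

Fix a code of rate $R$. Run $N!$ copies of it on separate blocks, one for each relabelling of the sources. This preserves the cache size and does not increase the rate. We may therefore assume that, for a uniform request $\beta$ and every $i$,
$$\mathbb E_\beta H(X_i^\beta)=rL,\qquad H(W_i)=(1+M')L,$$
where $\bar R:=Nr\le R$ and $M'\le M$. Entropies are evaluated for fixed requests and then averaged.

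Draw $\alpha$ uniformly and put $W_0=\alpha F$. The tuple $W=(W_0,\dots,W_N)$ has entropy $NL$, so
$$\mathrm{TC}(W)=H(\alpha F)+NM'L.\tag{6}$$

Let $\beta_0=\alpha$. For $l\ge1$, let $\beta_l=\alpha-\lambda_le_l$, where the scalars $\lambda_l$ are independent of $\alpha$. Each $\beta_l$ is uniform. We apply Lemma 4 with $X_i^l=X_i^{\beta_l}$. Decodability gives $f_0=H(\alpha F)$. We bound the other $f_l$ in two ways.

*1) Fixed shifts.* Take $\lambda_l=-1$. Then $F_l=\beta_lF-W_0$ is determined by $W_{<l}$, $X^l_{>l}$, and $X_l^{\beta_l}$. Hence
$$H(F_l\mid W_{<l},X^l_{>l})\le H(X_l^{\beta_l}),\tag{7}$$
and $\mathbb Ef_l\ge(1-r)L$.

*2) Uniform shifts.* Take $\lambda_l$ uniform, so that $\beta_l$ and $\lambda_l$ are independent. Fix $\beta_l$ and let $Y=(W_1,\dots,W_{l-1},X^l_{>l})$, which does not depend on $\lambda_l$. The variable $W_0=\beta_lF+\lambda_lF_l$ is a function of $(W_l,Y)$. Thus
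$$f_l=I(W_l;Y)+H(W_0\mid Y)\ge I(F_l;Y)+H(\beta_lF+\lambda_lF_l\mid Y).$$
Lemma 2 gives $\mathbb Ef_l\ge(1-\log_q2)L$.

The left side of Lemma 4 has mean $\binom{N+1}2rL=(N+1)\bar RL/2$. On the right side, $H(\alpha F)$ has coefficient $k-\binom{k+1}2\le0$, so it may be replaced by $L$. For every integer $k\ge0$ and both values $\eta\in\{\bar R,\ N\log_q2\}$, we obtain
$$(N+1)\bar R\ge2k(N+1-\eta)-k(k+1)(NM+1).\tag{8}$$

For Theorem 3, we may assume $\bar R\le N$. Every real $\xi\ge0$ satisfies
$$2k\xi-k(k+1)\ge\xi^2-\xi\qquad\text{for }k=\lfloor\xi\rfloor .\tag{9}$$
Taking $\xi=(N+1-\eta)/(NM+1)$ in (8) gives
$$(N+1)\bar R\ge\frac{(N+1-\eta)^2}{NM+1}-(N+1).$$
Hence $(\bar R+1)(NM+1)\ge N+1-2\eta$. The two values of $\eta$ give the two bounds of Theorem 3.

For Corollary 1, choose $k\in[1:N-1]$ with $k\le1/\mu\le k+1$. Then $k\le R_{\mathsf{ext}}$, and (8) implies
$$\bar R\ge R_{\mathsf{ext}}-1-\frac{2k\eta}N .$$
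This proves the additive bound, since we may assume $\bar R\le R_{\mathsf{ext}}$. With $\eta=\bar R$, it also gives $R_{\mathsf{ext}}\le3\bar R+1\le4R$. ∎

### B. Proof of Theorem 4

Lemma 4 allows the variables $V_t$ to reveal file content only. We show that they must also reveal a proportional share of the caches.

Let $\rho=NM+1$ and $x=N/\rho$. The hypothesis $N\ge M^{-3}$ gives
$$N\ge x^3,\qquad\rho\ge x^2,\qquad\frac1M-M\le x\le\frac1M,\qquad\frac1x\le2M .$$
By (4) and Theorem 2, it suffices to prove $\bar R\ge x-O(1/h)$, where $h=\lfloor x^{1/4}\rfloor$. All implied constants are absolute. We may assume $h\ge2$ and $\bar R\le x$, so that $r\le1/\rho$.

Keep the setting of Section VII-A with fixed shifts. For each $\alpha$, let $V_t$ be given by Lemma 3. From now on, all entropies are divided by $L$ and averaged over $\alpha$. In particular, $\mathrm{TC}(W)\le NM'+1\le\rho$. For $l\ge1$, define
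$$u_l(t)=H(F_l\mid W_{<l},V_t),\qquad y_l(t)=H(W_l\mid F_l,W_{<l},V_t),\qquad D_l(t)=\sum_{i>l}H(X_i^l\mid V_t).$$
Note that $y_l(t)\le M'$.

Let $S\subseteq[1:N]$ be a suffix of size $s$, and let $\tau\le x$. Lemma 3(d) with $G=F_l$, together with (7) and $\tau sr\le x^2$, gives
$$\sum_{l\in S}D_l(\tau)+\sum_{t<\tau}\sum_{l\in S}u_l(t)\le\frac{rs^2}2+x^2.\tag{10}$$
Lemma 3(c) gives
$$\sum_{l\in S}u_l(t)\ge s-(t+1)\rho+\sum_{l\in S}\bigl(M'-y_l(t)\bigr).\tag{11}$$

*1) Little message entropy remains.* Take $\tau=\lfloor s/\rho\rfloor$. By (11) and (9), the double sum in (10) is at least $s^2/(2\rho)-s/2$. Since $r\le1/\rho$,
$$\sum_{l\in S}D_l\bigl(\lfloor s/\rho\rfloor\bigr)\le\frac s2+x^2\le N.\tag{12}$$

*2) A short window of requests uses almost all the redundancy.* A *window* is an interval $J\subseteq[1:N]$ of size $n=\lfloor N/h^3\rfloor$. Given a window, define
$$Y_i=W_i\quad(i\le\max J),\qquad Y_i=(X_i^l)_{l\in J}\quad(i>\max J).$$
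We claim that
$$\mathrm{TC}(Y)\ge\rho-\delta,\qquad\text{where }\delta=\frac\rho{h-1}+2=O(\rho/h).\tag{13}$$

Reorder $Y$ so that the indices in $J$ come last, in their original order. Apply Lemma 4 to this tuple, with the messages $X_i^l$ for $l<i$ in $J$ and constant messages otherwise. For $l\in J$, the earlier variables and these messages determine $W_{<l}$ and $X^l_{>l}$. So $f_l\ge1-r$ by (7). With $\xi=n/\rho$ and $j=\lfloor\xi\rfloor\ge h-1$, the lemma gives
$$\begin{aligned}
j(j+1)\,\mathrm{TC}(Y)&\ge2jn(1-r)-rn^2\\
&\ge\rho(2j\xi-\xi^2)-2j\xi\\
&\ge\rho(j^2-1)-2j(j+1).
\end{aligned}$$
This proves (13). Lemma 3(b) shows that $\mathrm{TC}(Y)\le\mathrm{TC}(W)$, so we also have
$$NM'\ge\rho-\delta-1.\tag{14}$$

*3) The caches after a window are revealed.* Let $S$ be a suffix lying entirely after $J$. The tuple $W_S$ is a function of $F_S$ and $W_{S^c}$. Hence
$$\begin{aligned}
\sum_{i\in S}I(W_i;W_{<i}\mid V_t)&=\sum_{i\in S}H(W_i\mid V_t)-H(W_S\mid W_{S^c},V_t)\\
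&\ge\sum_{i\in S}\bigl[H(W_i\mid V_t)-H(F_i\mid V_t)\bigr]\ge\sum_{i\in S}y_i(t).
\end{aligned}$$
Split each term on the left as $I(Y_i;W_{<i}\mid V_t)+I(W_i;W_{<i}\mid Y_i,V_t)$. Parts (a) and (b) of Lemma 3, with (13), yield
$$\sum_{i\in S}y_i(t)\le\sum_{i\in S}\bigl[H(Y_i\mid V_t)-H(Y_i\mid V_{t+1})\bigr]+\delta .$$
Summing over $\tau\le t<\tau'$ and using subadditivity, we get
$$\sum_{t=\tau}^{\tau'-1}\sum_{i\in S}y_i(t)\le\sum_{l\in J}D_l(\tau)+(\tau'-\tau)\delta.\tag{15}$$

*4) Summation.* For $b\in[0:h]$, let $S_b$ be the suffix of size $s_b=bh^2n$, and let $\tau_b=\lfloor s_b/\rho\rfloor$. Put $S_{-1}=\emptyset$ and $s_{-1}=0$.

For $b\ge1$, the set $S_b\setminus S_{b-1}$ is a disjoint union of $h^2$ windows. By (12), one of them satisfies $\sum_{l\in J}D_l(\tau_b)\le N/h^2$. Apply (15) to this window and the suffix $S_{b-1}$. Since $\tau_h\rho\le N$,
$$\sum_{b=0}^{h-1}\ \sum_{t=\tau_b}^{\tau_{b+1}-1}\ \sum_{i\in S_{b-1}}y_i(t)\le\frac Nh+\tau_h\delta=O(N/h).\tag{16}$$

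If $\tau_b\le t<\tau_{b+1}$, then $s_{b-1}\ge s_{b+1}-2N/h\ge(t+1)\rho-2N/h$. Together with (14), this gives
$$M's_{b-1}\ge\frac{s_{b-1}}x-\delta-1\ge\frac{(t+1)\rho}x-O(\rho/h).$$
Use (11) with $S=[1:N]$, keeping only the indices of $S_{b-1}$ in its last sum:
$$\sum_{l=1}^Nu_l(t)\ge N-(t+1)\rho\left(1-\frac1x\right)-\sum_{i\in S_{b-1}}y_i(t)-O(\rho/h).$$
Sum over $t<\tau:=\tau_h$, and apply (16) and (10). After division by $N/2$, and using $x^2\le N/x$, we obtain
$$\bar R\ge2\tau-\frac{\tau(\tau+1)}x+\frac{\tau(\tau+1)}{x^2}-O(1/h).$$
We have $x-2\le\tau\le x$, because $s_h\ge N-h^3$ and $h^3\le\rho$. So the first two terms add up to $x-1+O(1/x)$, and the third is $1+O(1/x)$. Thus $\bar R\ge x-O(1/h)$. ∎

### C. Proof of Theorem 5

Consider a linear code of rate $R$. We may assume $R\le N-1$. Let $\mathcal F_i$, $\mathcal W_i$, and $\mathcal X_i^\beta$ be the spaces of linear forms in the files spanned by the coordinates of $F_i$, $W_i$, and $X_i^\beta$.

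For $u\in\mathbb F_q^L$, the form $\langle u,\beta F\rangle$ vanishes whenever all messages vanish. Hence there are linear maps $x_i^\beta:\mathbb F_q^L\to\mathcal X_i^\beta$ such that $\langle u,\beta F\rangle=\sum_ix_i^\beta(u)$.

*1) Parity checks.* Fix $\alpha$ with $\alpha_1=1$, and define
$$C=\Bigl\{(w_1,\dots,w_N)\in\bigoplus_i\mathcal W_i:\ \sum_iw_i=\langle u,\alpha F\rangle\text{ for some }u\Bigr\}.$$
The spaces $\mathcal W_i$ span all linear forms, so $\dim C\le(NM+1)L$. Let $\pi_i:C\to\mathcal W_i$ be the coordinate projection.

For $l\ge2$, put $\beta=\alpha+e_l$. Each $u\in\ker x_l^\beta$ gives an element of $C$, with $w_l=-\langle u,F_l\rangle$ and $w_i=x_i^\beta(u)$ for $i\ne l$. These elements form a subspace $C_l$ such that

- $\dim C_l\ge L-\dim\mathcal X_l^\beta$;
- $\pi_l$ maps $C_l$ injectively into $\mathcal F_l$;
- $\pi_iC_l\subseteq\mathcal X_i^\beta$ for $i\ne l$.

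For a subspace $U\subseteq C$, let $g(U)=\sum_{l\ge2}\dim(C_l\cap U)$. Put $\mathcal G_1=0$ and $\mathcal G_i=\mathcal F_i$ for $i\ge2$. Since $\alpha_1=1$ and the spaces $\mathcal F_i$ are independent, the map $C\to\bigoplus_i\mathcal W_i/\mathcal G_i$ is injective. Also $\pi_lU\cap\mathcal G_l$ contains $\pi_l(C_l\cap U)$. Therefore
$$\sum_i\dim\pi_iU\ge g(U)+\dim U.\tag{17}$$

*2) Densest subspaces.* For $s\ge0$, let
$$\phi(s)=\max_{U\subseteq C}\{g(U)-s\dim U\},$$
and let $U_s$ be a maximizer. The function $\phi$ is convex and piecewise linear, and it vanishes for large $s$. Outside a finite set of $s$, every maximizer has dimension $-\phi'(s)$. Hence
$$\int_0^\infty\dim U_s\,ds=\phi(0)=g(C)=:D.$$
We claim that every linear map $\pi$ on $C$ satisfies
$$\sum_l\dim\pi C_l\ge\int_0^\infty\dim\pi U_s\,ds.\tag{18}$$

Let $K=\ker\pi$, and let $U'_s$ maximize $g(U)-s\dim U$ over subspaces of $K$. The function $g$ is supermodular:
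$$g(U+U')+g(U\cap U')\ge g(U)+g(U').$$
Since $U_s$ is a global maximizer, it follows that $U_s\cap U'_s$ is also a maximizer within $K$. Applying the integral formula inside $K$ gives
$$g(K)=\int_0^\infty\dim(U_s\cap U'_s)\,ds\le\int_0^\infty\dim(U_s\cap K)\,ds .$$
Subtracting this from the formula for $g(C)$ proves (18).

*3) Counting.* Almost everywhere, $g(U_s)=\phi(s)-s\phi'(s)$. Integration by parts gives
$$\int_0^\infty g(U_s)\,ds=2\int_0^\infty\phi(s)\,ds\ge2\int_0^\infty\max\{D-s\dim C,0\}\,ds=\frac{D^2}{\dim C}.$$
By (17) and (18), we get $\sum_{l,i}\dim\pi_iC_l\ge D^2/\dim C+D$. The terms with $i=l$ add up to $D$. The others add up to at most $(N-1)RL$. Thus
$$(N-1)(NM+1)RL^2\ge D^2 .$$

Now draw $\alpha$ uniformly subject to $\alpha_1=1$. Each $\alpha+e_l$ with $l\ge2$ has the same law as $\alpha$, so $\mathbb ED\ge(N-1-R)L$. Choosing an $\alpha$ for which $D$ is at least its mean gives
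$$(N-1)(NM+1)R\ge(N-1-R)^2\ge(N-1)(N-1-2R).$$
This is the stated bound. The limit at $M=1/k$ follows from it and Theorem 2. ∎

## VIII. Extension: A Cache at the Receiver

Suppose that the sources store only their files, and that the receiver holds a function $Z$ of the files taking at most $q^{mL}$ values. Let $R^*_{\mathsf{rx}}$ be the optimal rate over all codes. Let $R_{\mathsf{rx}}(m)$ be the piecewise linear function through the points
$$\left(\frac{N-k}{k+1},\ k\right),\qquad k\in[0:N].$$

**Theorem 6 (Receiver Cache).** For every $q$, $N$, and $0\le m\le N$,
$$R_{\mathsf{rx}}(m)-2N\log_q2\le R^*_{\mathsf{rx}}\le R_{\mathsf{rx}}(m).$$
In particular, $R^*_{\mathsf{rx}}\to R_{\mathsf{rx}}(m)$ as $q\to\infty$.

*Proof.* For achievability, regard the files as elements of $\Lambda^k(\mathbb F_q^N)$. The receiver caches $Z=\sum_ie_i\wedge F_i$, and source $i$ sends $\iota_\alpha F_i$. By Lemma 1, this code has $m=(N-k)/(k+1)$ and rate at most $k$. Memory sharing gives the intermediate points.

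For the converse, repeat Section VII-A with uniform shifts and the tuple $(Z,\alpha F,F_1,\dots,F_N)$. Assign no repair messages to $Z$, and include $Z$ in the variable $Y$. The total correlation is at most $H(\alpha F)+mL$. Since $Z$ comes first, the bounds on the $f_l$ are unchanged. Inequality (8) therefore holds with $m$ in place of $NM$, and
$$R^*_{\mathsf{rx}}\ge2k-k(k+1)\frac{m+1}{N+1}-2k\log_q2 .$$
For $k\in[1:N]$, the first two terms describe the line through the points indexed by $k-1$ and $k$. ∎

**Remark 2 (Location of the Caches).** Give the receiver the total memory $m=NM$. As $N$ grows, $R_{\mathsf{rx}}(m)$ tends to $1/M-1$. Theorem 4 shows that spreading the same memory over the sources costs one more file, up to $O(M^{1/4})$.

## IX. Conclusion

Caches holding a fixed fraction $M$ of a file make the cost of linear computation bounded in the number of sources. Codes built from exterior powers achieve a rate close to $N/(NM+1)$ over every field. They are optimal within a constant factor in general, and within a vanishing additive gap for small $M$ and many sources.

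The exact tradeoff for finite $N$ remains open, including the binary case with $NM$ bounded. It is also open whether nonlinear codes can stay below rate $k$ by a fixed amount at $M=1/k$ as $N\to\infty$. By Theorem 4, any such gain is $O(k^{-1/4})$.

## Appendix: Proof of Lemma 2

By conditioning on each value of $Y$, we may assume that $Y$ is constant. Following the approach of [14], we first show that
$$H_{\max}:=\max_\lambda H(A+\lambda B)\ge H(B)-L\log_q2.\tag{19}$$

Fix $\epsilon>0$, take $n$ independent copies of $(A,B)$, and put $d=nL$. Let $\mathcal T$ be the set of pairs $(a,b)\in\mathbb F_q^d\times\mathbb F_q^d$ for which $b$ and all the vectors $a+\lambda b$ are weakly $\epsilon$-typical. For large $n$, this set has probability at least $1/2$. Hence the sets
$$\mathcal B=\{b:(a,b)\in\mathcal T\},\qquad K_\lambda=\{a+\lambda b:(a,b)\in\mathcal T\}$$
satisfy $|\mathcal B|\ge\frac12q^{n(H(B)-\epsilon)}$ and $|K_\lambda|\le q^{n(H_{\max}+\epsilon)}$.

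Choose $\lceil(d\ln q+1)q^d/|\mathcal B|\rceil$ independent uniform translates of $\mathcal B$. A given point is missed with probability less than $q^{-d}$. So some set $\Sigma$ of at most this size has $\mathcal B+\Sigma=\mathbb F_q^d$. The set
$$K=\bigcup_{\sigma\in\Sigma}\ \bigcup_{\lambda\in\mathbb F_q}(K_\lambda+\lambda\sigma)$$
contains the line $\{a+\lambda(b+\sigma):\lambda\in\mathbb F_q\}$ for all $(a,b)\in\mathcal T$ and $\sigma\in\Sigma$. It therefore contains a line in every direction, and Theorem 1 gives
$$(q/2)^d\le|\Sigma|\,q^{1+n(H_{\max}+\epsilon)}.$$
Take logarithms, divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$. This proves (19).

Finally, let $(A_s,B_s)$, $s\in\mathbb F_q$, be independent copies of $(A,B)$. Apply (19) in dimension $qL$ to $A^*=(A_s+sB_s)_s$ and $B^*=(B_s)_s$. For every $\lambda$, we have $H(A^*+\lambda B^*)=\sum_sH(A+sB)$, while $H(B^*)=qH(B)$. Dividing by $q$ proves the lemma. ∎
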